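\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notns}[thm]{Notations}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{Enveloping semigroups of nilsystems}
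\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The enveloping semigroup of an arbitrary nilsystem is determined: its elements, their composition and their coincidences are given explicitly in terms of adelic characters of the shuffle algebra of the real numbers. The same characters form the spectrum of the algebra of nilsequences, whose topological centre is shown to be $\Z$. It is proved that the abstract lower central series of the Ellis group of any pro-nilsystem consists of closed subgroups, and that every element of a term is a single iterated commutator. One nilsystem of step $2k$ is shown to generate all $k$-step nilsequences, and no nilsystem of smaller step does. The description of the enveloping semigroup extends to all finitely generated groups of translations of a nilmanifold.
\end{abstract}

\maketitle

\section{Introduction}

The problem treated in this paper is to find all pointwise limits of the iterates of a translation on a nilmanifold. These limits form the enveloping semigroup, or Ellis group, of the system. Most of them are discontinuous, and few such groups have been computed; see Glasner's survey \cite{glasner07}. The first example, the skew product $(x,y)\mapsto(x+\alpha,y+x)$ on the $2$-torus, is due to Furstenberg \cite{furstenberg} and Namioka \cite{namioka}. Its analogues on tori of higher dimension were studied by Milnes \cite{milnes}, by Jabbari and Namioka \cite{jabnam} and by Piku{\l}a \cite{pikula}. Rautio \cite{rautio} computed their Ellis groups as groups of sequences of endomorphisms of the circle. He also obtained the spectrum of the Weyl algebra, which is generated by the sequences $e^{2\pi i p(n)}$ with $p$ a real polynomial.

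All these examples are affine nilsystems. Glasner \cite{glasner93} treated nilsystems of step two. For higher steps the known results are qualitative. Donoso \cite{donoso} proved that the Ellis group of a $k$-step nilsystem is topologically nilpotent of class at most $k$, and Qiu and Zhao \cite{qz} proved that this property characterises the inverse limits of such systems among minimal systems. As far as we know, the group itself has not been described beyond the affine case and step two.

We give a description that covers every nilsystem. Let the system be the translation by $\exp A$ on $G/\Gamma$, where $G$ is a group of unipotent matrices. Its $n$th iterate can be written as $x\Gamma\mapsto x\exp(nx^{-1}Ax)\Gamma$. Theorem~\ref{main} says that the elements of the Ellis group are exactly the maps
\[
x\Gamma\longmapsto \big\langle\, x\,h(x^{-1}Ax)\,\big\rangle ,
\]
where $h$ is a generalised exponential. Such an $h$ is obtained from the exponential series by replacing the products $n^kr_1\cdots r_k/k!$ of matrix entries with adele-valued multi-additive functions of $r_1,\dots,r_k$. These functions are arbitrary, apart from the shuffle relations and one integrality condition. The brackets denote reduction to $G/\Gamma$. The generalised exponentials form, modulo the rational ones, a compact right topological group $\cN$ that does not depend on the system. Its law is given in Proposition~\ref{law}.

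The rest of the paper uses this description. Theorems~\ref{spectrum} and~\ref{centre} identify $\cN$ with the spectrum of the algebra of nilsequences and show that its topological centre is $\Z$. They do for nilsequences what \cite{jabnam} and \cite{rautio} did for the Weyl algebra. Theorem~\ref{comm} and Corollary~\ref{series} show that the lower central series of the Ellis group of a pro-nilsystem is closed. Thus the closures that enter its definition in \cite{donoso,qz} can be omitted for these systems. In fact every element of the $(k+1)$th term has the form $[[g,h],\dots,h]$ with $k$ copies of one fixed element $h$.

Theorem~\ref{kernel} finds the Ellis group of each individual nilsystem as a quotient of $\cN$. It turns out to depend on the lattice only through the central elements of the lattice. Theorem~\ref{invariant} classifies these groups, up to profinite central kernels, by a subalgebra of the shuffle algebra. For the unitriangular groups everything is made explicit in Theorem~\ref{unitri}, and the sharp bound $2k$ of the abstract is Corollary~\ref{twok}. Other acting groups are considered in the last section.

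Several ingredients are borrowed. The overall plan, which is to compute one universal orbit closure by equidistribution and then pass to quotients, follows \cite{namioka} and \cite{rautio}. Hamel bases and free nilpotent groups were used by Leibman \cite{leibman12} to find a canonical form for generalised polynomials; see also \cite{bl}, and \cite{hk08} for two-step nilsequences. Unitriangular groups serve as test systems in \cite{hsy}. Shuffle characters are the signatures of Chen \cite{chen}. Our group law has the same shape as Ihara's law on the fundamental group of the punctured line (\cite{ihara,goncharov}), with the multiplication of real numbers taking part in the substitution.

\section{Preliminaries}

A \emph{system} $(X,T)$ is a compact Hausdorff space with a homeomorphism. Its \emph{enveloping semigroup} $E(X,T)$ is the closure of $\{T^n\}_{n\in\Z}$ in $X^X$. A group with a topology is \emph{right topological} if all maps $g\mapsto gh$ are continuous. Its \emph{topological centre} consists of those $g$ for which $h\mapsto gh$ is also continuous (\cite{bjm}). When we call one enveloping semigroup a \emph{quotient} of another, we mean that there is a continuous homomorphism taking generator to generator. Tensor products are taken over $\Q$, and $\kk$ denotes a commutative $\Q$-algebra.

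Let $\A_f=\Q\otimes_{\Z}\Zh$, and let $\A=\R\times\A_f$ be the ring of adeles. The components of $a\in\A$ are written $a_\infty$ and $a_f$. We regard $\R$ and $\A_f\supseteq\Zh$ as the two factors of $\A$, whereas $\Q$ is embedded diagonally. Thus a rational adele with one component equal to $0$ is $0$. Every adele is congruent modulo $\Q$ to exactly one element of $\Omega=[0,1)\times\Zh$. The inclusion of $\R$ induces an isomorphism $\R/\Z\cong\A/(\Q+\Zh)$.

Let $U_m$ be the group of upper unitriangular matrices with indices $0,\dots,m$. Given a Lie algebra $\fg$ of strictly upper triangular rational matrices, put $\fg_\kk=\kk\otimes\fg$ and $G(\kk)=\exp\fg_\kk$. Then $G(\A)=G(\R)\times G(\A_f)$, and the conventions above apply to this product. Let $\Gamma\subseteq G(\Q)$ be a lattice in $G(\R)$ and let $A\in\fg_\R$. A \emph{nilsystem} is a pair $(G(\R)/\Gamma,T)$ with $T(x\Gamma)=\exp(A)x\Gamma$. It is \emph{$k$-step} if $\fg$ has class at most $k$. Minimality is not assumed.

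Every translation on a nilmanifold of a $k$-step nilpotent Lie group, connected or not, is isomorphic to a subsystem of a $k$-step nilsystem in this sense (\cite{leibman05}, \cite[Chapter 10]{hk18}). The enveloping semigroup of a subsystem is obtained by restriction, so our definition loses nothing. A \emph{pro-nilsystem} is an inverse limit of subsystems of nilsystems.

We quote two groups of classical facts. For (i) below, see \cite[Chapter 7]{pr} and \cite[Chapter 6]{segal}. Part (ii) is Green's theorem \cite{agh}.

\begin{thm}\label{classical}
\mbox{}
\begin{itemize}
\item[(i)] The group $G(\Q)$ is dense in $G(\A_f)$. Taking closures is a bijection from the lattices $\Gamma\subseteq G(\Q)$ to the compact open subgroups $K\subseteq G(\A_f)$, with inverse $K\mapsto K\cap G(\Q)$. Hence
\[
K\backslash G(\A)/G(\Q)=G(\R)/\Gamma,
\]
and $G(\A)/G(\Q)$ is the inverse limit of these nilmanifolds.
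\item[(ii)] If the image of $A$ in $(\fg/[\fg,\fg])_\R$ lies in no proper rational subspace, then the flow $\exp(tA)$ on $G(\R)/\Gamma$ is minimal and uniquely ergodic.
\end{itemize}
\end{thm}

For $y\in G(\A)$, we write $\langle y\rangle$ for the corresponding point of $G(\R)/\Gamma$. Explicitly, if $y_f\in K\gamma$ with $\gamma\in G(\Q)$, then $\langle y\rangle=y_\infty\gamma^{-1}\Gamma$.

The \emph{shuffle algebra} of $\R$ is $\cS=\bigoplus_{k\ge0}\R^{\otimes k}$. A pure tensor is called a \emph{word} and is written $[r_1|\cdots|r_k]$. The product of two words is the sum of all their interleavings. For instance, $[r][s]=[r|s]+[s|r]$. Let $I$ be the span of the non-empty words, and let $L_k=\R^{\otimes k}/(I^2\cap\R^{\otimes k})$ for $k\geq 1$.

Two $\Q$-linear maps $g,h\colon\cS\to\kk$ are multiplied by the rule
\[
(gh)[r_1|\cdots|r_k]=\sum_{l=0}^k g[r_1|\cdots|r_l]\,h[r_{l+1}|\cdots|r_k].
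\]
The unital algebra homomorphisms $\cS\to\kk$, or \emph{characters}, form a group $F(\kk)$ under this product. The inverse of $h$ is given by $\bar h[r_1|\cdots|r_k]=(-1)^kh[r_k|\cdots|r_1]$. A linear map is \emph{infinitesimal} if it vanishes on the empty word and on $I^2$.

Fix a totally ordered basis $\fB\ni1$ of $\R$ over $\Q$. A linear map $h$ on $\cS$ can be identified with the series $\sum h[b_1|\cdots|b_k]X_{b_1}\cdots X_{b_k}$ in non-commuting variables $X_b$, $b\in\fB$. The following theorems of Radford and Ree are in \cite[Chapters 3 and 6]{reutenauer}.

\begin{thm}\label{shuffle}
\mbox{}
\begin{itemize}
\item[(i)] The algebra $\cS$ is the polynomial algebra on the Lyndon words over $\fB$.
\item[(ii)] A linear map is infinitesimal if and only if each multihomogeneous part of its series is a Lie polynomial. The exponential is a bijection from the infinitesimal maps $\cS\to\kk$ onto $F(\kk)$.
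\end{itemize}
\end{thm}

For a strictly upper triangular real matrix $B$, define a unitriangular matrix $W(B)$ over $\cS$ by
\[
W(B)_{ij}=\sum_{i=i_0<i_1<\dots<i_k=j}[B_{i_0i_1}|\cdots|B_{i_{k-1}i_k}].
\]
For a linear map $h$ on $\cS$, let $h(B)$ be the result of applying $h$ to each entry of $W(B)$. If $B=\sum_b bB_b$ with rational matrices $B_b$, then $h(B)$ is obtained by substituting $B_b$ for $X_b$ in the series of $h$. This has three consequences:
\begin{gather}
(gh)(B)=g(B)h(B),\label{mult}\\
h(c^{-1}Bc)=c^{-1}h(B)c\quad\text{for all }c\in U_m(\Q),\label{equiv}\\
h(B)\in G(\kk)\quad\text{for all }h\in F(\kk),\ B\in\fg_\R.\label{inG}
\end{gather}
The last one uses Theorem~\ref{shuffle}(ii). Every word $[r_1|\cdots|r_k]$ equals $W(B)_{0k}$, where $B$ has superdiagonal $r_1,\dots,r_k$ and no other non-zero entries. Hence $h$ is determined by the matrices $h(B)$. Finally, an increasing path in a product grid is an interleaving of two increasing paths, so
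\begin{equation}\label{kron}
W(B\otimes1+1\otimes B')=W(B)\otimes W(B'),
\end{equation}
where $\otimes$ denotes the Kronecker product of matrices.

\section{Ellis groups}

We begin with the space that parametrises all the Ellis groups.

\begin{notns}
Give $F(\A)$ the topology of pointwise convergence, and let $\cX=F(\A)/F(\Q)$. For $t\in\R$, define $\eps^t\in F(\R)\subseteq F(\A)$ by
\[
\eps^t[r_1|\cdots|r_k]=\frac{t^k}{k!}\,r_1\cdots r_k,
\]
so that $\eps^t(B)=\exp(tB)$. Put $\eps=\eps^1$ and
\[
\cN=\{\,hF(\Q)\mid h[1]\in\Q+\Zh\,\}.
\]
Let $T$ denote the left multiplication by $\eps$ on $\cN$. We often use the same letter for a character and its coset.

For a finite set $J\subseteq\fB$ containing $1$ and for $d\ge1$, let $F_{J,d}$ be the group of restrictions of characters to the words over $J$ of length at most $d$. By Theorem~\ref{shuffle}, its Lie algebra is the free nilpotent Lie algebra of class $d$ on the $X_b$, $b\in J$.
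\end{notns}

\begin{lem}\label{orbit}
\mbox{}
\begin{itemize}
\item[(i)] Each coset in $\cX$ contains exactly one character whose values on all Lyndon words lie in $\Omega$.
\item[(ii)] The space $\cX$ is the inverse limit of the compact spaces $F_{J,d}(\A)/F_{J,d}(\Q)$.
\item[(iii)] The pair $(\cN,T)$ is a minimal, uniquely ergodic pro-nilsystem. In particular, $\{\eps^n\}_{n\in\Z}$ is dense in $\cN$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h\in F(\A)$ and $\gamma\in F(\Q)$. For a Lyndon word $w$, the difference $(h\gamma)(w)-\gamma(w)$ depends only on $h$ and on the values of $\gamma$ on shorter Lyndon words in the same letters. By induction on length, there is a unique choice of the numbers $\gamma(w)$ that puts every $(h\gamma)(w)$ in $\Omega$. This proves (i), and the same argument applies to each $F_{J,d}$. It follows that the natural continuous map from $\cX$ to the inverse limit is bijective. The space $\cX$ is compact, being a continuous image of a power of $\overline\Omega$, and the inverse limit is Hausdorff. This proves (ii).

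The image of $\eps^t$ in $F_{J,d}(\R)$ is $\exp(t\sum_{b\in J}bX_b)$, and $J$ is linearly independent over $\Q$. By Theorem~\ref{classical} and (ii), the flow $\eps^t$ on $\cX$ is an inverse limit of minimal, uniquely ergodic nilflows. The map $h\mapsto h[1]$ induces a continuous map $\pi\colon\cX\to\A/(\Q+\Zh)\cong\R/\Z$. It satisfies $\pi(\eps^ty)=t+\pi(y)$, and $\cN=\pi^{-1}(0)$. Thus the flow is the suspension of $(\cN,T)$, and (iii) follows.
\end{proof}

The space $\cN$ is not a group under the product of characters, since $F(\Q)$ is not normal in $F(\A)$. A different product is needed.

\begin{notns}
For $h\in F(\A)$, put $B^h=h_\infty(B)^{-1}B\,h_\infty(B)$. Define $\Q$-linear maps $\kappa_h\colon I\to\R$ and $\theta_h\colon\cS\to\cS$ by
\begin{align*}
\kappa_h[r_1|\cdots|r_k]&=\sum_{l=1}^k\bar h_\infty[r_1|\cdots|r_{l-1}]\;r_l\;h_\infty[r_{l+1}|\cdots|r_k],\\
\theta_h(w)&=\sum_{w=w_1\cdots w_j}[\kappa_h(w_1)|\cdots|\kappa_h(w_j)].
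\end{align*}
The second sum runs over all ways of cutting $w$ into consecutive non-empty pieces, and $\theta_h$ fixes the empty word. Finally, put
\[
g\star h=h\,(g\circ\theta_h).
\]
\end{notns}

For example, $(g\star h)[r]=g[r]+h[r]$, and
\[
(g\star h)[r|s]=h[r|s]+h[r]g[s]+g[r|s]+g\big[rh_\infty[s]-h_\infty[r]s\big].
\]

\begin{prop}\label{law}
The operation $\star$ is a group law on $F(\A)$, and
\begin{equation}\label{star}
(g\star h)(B)=h(B)\,g(B^h).
\end{equation}
The subgroup $F(\Q)$ is normal for $\star$, and its cosets are the sets $hF(\Q)$. With the induced law, $\cN$ is a compact right topological group. The elements $\eps^n$ are central, and $\eps^n\star h=\eps^nh$.
\end{prop}

\begin{proof}
The definitions give $(B^h)_{ij}=\kappa_h(W(B)_{ij})$ for $i<j$, and then $\theta_hW(B)=W(B^h)$. By \eqref{kron}, we have
\[
(B\otimes1+1\otimes B')^h=B^h\otimes1+1\otimes B'^h.
\]
A second application of \eqref{kron} shows that $\theta_h$ is multiplicative on the entries of $W(B)$ and $W(B')$, hence on all words. Moreover, $\theta_h(w)-w$ is a combination of words shorter than $w$. Therefore $\theta_h$ is an algebra automorphism of $\cS$. It follows that $g\star h$ is a character, and \eqref{star} follows from \eqref{mult}.

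By \eqref{star}, we have $B^{g\star h}=(B^h)^g$. Both $f\star(g\star h)$ and $(f\star g)\star h$ therefore send $B$ to $h(B)g(B^h)f((B^h)^g)$. The identity of $F(\A)$ is neutral for $\star$, and $\bar h\circ\theta_h^{-1}$ is a left inverse of $h$. So $\star$ is a group law. The map $g\mapsto g\star h$ is plainly continuous.

Let $\gamma\in F(\Q)$. Then $\gamma\star h=h(\gamma\circ\theta_h)$, and $\gamma\mapsto\gamma\circ\theta_h$ permutes $F(\Q)$. Also, $h\star\gamma=h\gamma$ by \eqref{star} and \eqref{equiv}. Thus $F(\Q)\star h=hF(\Q)=h\star F(\Q)$. The map $h\mapsto h[1]$ is a homomorphism for $\star$, so $\cN$ is a subgroup of the quotient. Lastly, \eqref{star} shows that $\eps^n\star h$ and $h\star\eps^n$ both send $B$ to $\exp(nB)h(B)$.
\end{proof}

We can now describe the Ellis group of a nilsystem.

\begin{thm}\label{main}
Let $X=G(\R)/\Gamma$, and let $T$ be the translation by $\exp A$. For $h\in\cN$, the formula
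\[
p_h(x\Gamma)=\big\langle\,x\,h(x^{-1}Ax)\,\big\rangle,\qquad x\in G(\R),
\]
defines a map $p_h\colon X\to X$, and
\[
E(X,T)=\{\,p_h\mid h\in\cN\,\}.
\]
The map $h\mapsto p_h$ is continuous, and $p_g\circ p_h=p_{g\star h}$ for all $g,h\in\cN$.
\end{thm}

\begin{proof}
Fix $x\in G(\R)$, and put $B=x^{-1}Ax\in\fg_\R$. By \eqref{mult} and \eqref{inG}, the point $\langle x\,h(B)\rangle$ is defined and depends only on the coset $hF(\Q)$. It depends continuously on $h$. We thus have a continuous map from the compact space $\cN$ to $X^{G(\R)}$. It sends $\eps^n$ to the function
\[
x\longmapsto x\exp(nB)\Gamma=T^n(x\Gamma).
\]
By Lemma~\ref{orbit}, its image is the closure of the set of these functions. Each of them is constant on the cosets $x\Gamma$, and so are their limits. Hence $p_h$ is well defined, and the maps $p_h$ make up $E(X,T)$.

Since $x\exp(nB)=\exp(nA)x$, we have $p_{\eps^n\star h}=T^n\circ p_h$. So the identity $p_{g\star h}=p_g\circ p_h$ holds for $g=\eps^n$. For fixed $h$, both sides are continuous in $g$, and the identity holds throughout $\cN$.
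\end{proof}

Passing to subsystems and inverse limits, we see that the Ellis group of every pro-nilsystem is a quotient of $\cN$.

\section{On the universal nilsystem}

In this section, inverses and commutators refer to $\star$, and $[g,h]=g\star h\star g^{-1}\star h^{-1}$. Let $F^k$ be the set of characters in $F(\A)$ that vanish on the non-empty words of length less than $k$. Let $\cN^k$ be the set of cosets in $\cN$ whose members take rational values on these words. By Lemma~\ref{orbit}, the set $\cN^k$ is closed, each of its elements has a representative in $F^k$, and $\bigcap_k\cN^k$ is trivial.

For $h\in F(\A)$, define
\[
D_h[r_1|\cdots|r_{k+1}]=\sum_{l=1}^k\big[r_1|\cdots|\;r_lh_\infty[r_{l+1}]-h_\infty[r_l]r_{l+1}\;|\cdots|r_{k+1}\big],
\]
where the displayed letter replaces $r_l$ and $r_{l+1}$. This is the part of $\theta_h$ that lowers the length by one. It is therefore a derivation of $\cS$, and it induces a map $L_{k+1}\to L_k$.

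\begin{lem}\label{bracket}
Let $g\in F^k$ and $h\in F(\A)$. Then $g\star h$ and $h\star g$ both equal $g+h$ on the non-empty words of length at most $k$, and $[g,h]\in F^{k+1}$. Let $w=[r_1|\cdots|r_{k+1}]$, $w'=[r_1|\cdots|r_k]$ and $w''=[r_2|\cdots|r_{k+1}]$. Then
\begin{equation}\label{delta}
[g,h](w)=g(D_hw)+h[r_1]g(w'')-g(w')h[r_{k+1}]-h[\kappa_g(w)],
\end{equation}
where $\kappa_g(w)=r_1g_\infty(w'')-g_\infty(w')r_{k+1}$.
\end{lem}

\begin{proof}
The character $g\circ\theta_h$ agrees with $g$ on words of length at most $k$, and its value at $w$ is $g(w)+g(D_hw)$. This gives the claim about $g\star h$ on short words, and also
\[
(g\star h)(w)=h(w)+h[r_1]g(w'')+g(w)+g(D_hw).
\]
The map $\kappa_g$ vanishes on words of lengths $2,\dots,k$ and has the stated value at $w$. So $\theta_g$ fixes the words of length at most $k$, and $\theta_g(w)=w+[\kappa_g(w)]$. This gives the claim about $h\star g$, and also
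\[
(h\star g)(w)=g(w)+g(w')h[r_{k+1}]+h(w)+h[\kappa_g(w)].
\]
Now apply the first claim to the identity $g\star h=[g,h]\star(h\star g)$, successively in the lengths $1,\dots,k+1$. It shows that $[g,h]\in F^{k+1}$ and that $[g,h](w)$ is the difference of the two displayed values.
\end{proof}

It follows that the sets $F^k$ are normal subgroups forming a central series. Two characters are congruent modulo $F^k$ exactly when they agree on the words of length less than $k$. Restriction identifies $F^k/F^{k+1}$ with $\Hom(L_k,\A)$; it is onto by Theorem~\ref{shuffle}(ii). Since \eqref{delta} involves $h$ only through its values on single letters, we also have
\begin{equation}\label{FF}
[F^k,F^2]\subseteq F^{k+2}.
\end{equation}

Recall that a \emph{$k$-step nilsequence} is a uniform limit of sequences $f(T^nx)$, where $(X,T)$ is a $k$-step nilsystem, $x\in X$ and $f$ is continuous (\cite{bhk}). Put $\cN_k=\cN/\cN^{k+1}$.

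\begin{thm}\label{spectrum}
The $k$-step nilsequences are exactly the sequences $\varphi(\eps^n)$ with $\varphi$ continuous on $\cN_k$. The closed algebra generated by the nilsequences of all steps consists of the sequences $\varphi(\eps^n)$ with $\varphi$ continuous on $\cN$. Thus $\cN$ is the spectrum of this algebra, and $(\cN,T)$ is the universal minimal pro-nilsystem.
\end{thm}

\begin{proof}
Let $\fg$ have class at most $k$, and let $h\in F^{k+1}$. The series of $\log h$ is a Lie series with no terms of degree at most $k$, so $h(B)=1$ for all $B\in\fg_\R$. Hence $h\mapsto p_h$ factors through $\cN_k$, and $f(T^nx)=\varphi(\eps^n)$ with $\varphi(h)=f(p_hx)$. Conversely, $\cN_k$ is the image of $\cN$ in the inverse limit of the spaces $F_{J,k}(\A)/F_{J,k}(\Q)$, so it is an inverse limit of subsystems of $k$-step nilsystems. The first claim follows from the Stone--Weierstrass theorem. The others follow because $\cN$ is the inverse limit of the groups $\cN_k$.
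\end{proof}

Next, we find the elements of $\cN$ with continuous left translations.

\begin{thm}\label{centre}
Both the centre and the topological centre of $\cN$ are equal to $\{\eps^n\mid n\in\Z\}$.
\end{thm}

\begin{proof}
A central element lies in the topological centre. Conversely, an element of the topological centre commutes with the dense set $\{\eps^n\}$, so it is central. Let $g\in F^k$ represent a central element of $\cN$. It suffices to show that its coset lies in $\cN^{k+1}$ if $k\ge2$, and in $\eps^n\star\cN^2$ for some $n$ if $k=1$.

Let $\eta\colon\R\to\A$ be $\Q$-linear with $\eta(1)=0$. Extend it by zero to words of other lengths, and put $h=\exp\eta$. Then $h$ represents an element of $\cN$, so the value \eqref{delta} is rational.

Given $r_1,\dots,r_k,t\in\R$, pick $\beta$ outside the $\Q$-span of $1,r_1,\dots,r_k$. Pick $\eta$ with values in $\R$ that vanishes on this span and has $\eta(\beta)=t$. For $w=[r_1|\cdots|r_k|\beta]$, we obtain
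\begin{equation}\label{test}
g[r_1|\cdots|r_{k-1}|r_kt]-t\,g_\infty[r_1|\cdots|r_k]-\eta(\kappa_g(w))\in\Q .
\end{equation}
The last two terms have no finite component, so $g_f$ takes rational values on $\R^{\otimes k}$. After multiplying $g$ by a rational character in $F^k$, we may assume that $g_f=0$ on $\R^{\otimes k}$.

Now let $\eta$ take values in $\A_f$. The value \eqref{delta} reduces to $-\eta(\kappa_g(w))$. It is rational and has no real component, so it vanishes. This holds for all such $\eta$. Hence the real number $\kappa_g(w)$ is rational for every word $w$ of length $k+1$.

Returning to \eqref{test}, we see that its last term is zero. What remains is rational and has no finite component, so it vanishes. Thus $g$ is $\R$-linear in the last letter on words of length $k$. Then $\kappa_g[r_1|\cdots|r_{k+1}]$ is $\R$-linear in $r_{k+1}$ and is always rational, so it is zero. Taking $r_{k+1}=1$ gives $g[r_1|\cdots|r_k]=r_1\,g[r_2|\cdots|r_k|1]$. By iteration,
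\[
g[r_1|\cdots|r_k]=r_1\cdots r_k\;g[1|\cdots|1].
\]
If $k\ge2$, then $k!\,g[1|\cdots|1]=g[1]^k=0$, so $g\in F^{k+1}$. If $k=1$, then $n=g[1]$ lies in $\R\cap(\Q+\Zh)=\Z$, and $\eps^{-n}\star g\in F^2$.
\end{proof}

The commutators in $\cN$ are as abundant as Lemma~\ref{bracket} allows.

\begin{thm}\label{comm}
There is an element $h\in\cN$ such that, for every $k\ge1$,
\[
\cN^{k+1}=\{\,[g,h]\mid g\in\cN^k\,\}.
\]
\end{thm}

\begin{proof}
Split a transcendence basis of $\R$ into sets $P_0,P_1,\dots$, each of the cardinality of the continuum. Let $M_n$ be the field of real numbers algebraic over $\Q(P_0\cup\dots\cup P_n)$, and put $M_{-1}=\Q$. These fields exhaust $\R$. Choose a $\Q$-basis of $\R$ that is a disjoint union of sets $\fB_{-1}=\{1\},\fB_0,\fB_1,\dots$ such that $\fB_{\le n}=\bigcup_{i\le n}\fB_i$ spans $M_n$.

Let $\eta\colon\R\to\R$ be a $\Q$-linear map with $\eta(1)=0$ that sends $\fB_n$ injectively into $P_{n+1}$ for each $n\ge0$. Put $h=\exp\eta$ and $D=D_h$. Let $L_k(n)$ be the image of $M_n^{\otimes k}$ in $L_k$. Then $D$ maps $L_{k+1}(n)$ into $L_k(n+1)$. Note that $L_{k+1}(-1)=0$, since $[1]^{k+1}\in I^2$.

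We claim that, for $n\ge0$, the induced map
\begin{equation}\label{inj}
D\colon L_{k+1}(n)/L_{k+1}(n-1)\longrightarrow L_k(n+1)/L_k(n)
\end{equation}
is injective. Suppose that $w\in L_{k+1}(n)$ and $Dw\in L_k(n)$. The numbers $\eta(b)$, $b\in\fB_n$, are algebraically independent over $M_n$. So $\fB_{\le n}$ and the products $a\eta(b)$, where $a\in\fB_{\le n}$ and $b\in\fB_n$, form part of a $\Q$-basis of $\R$. With respect to such a basis, let $\mu$ be the infinitesimal map given by
\[
[X_{c_1},[\dots,[X_{c_{k-1}},X_{a\eta(b)}]\dots]],\qquad c_i\in\fB_{\le n}.
\]
It vanishes on $L_k(n)$, so $\mu(Dw)=0$. For $r,s\in\fB_{\le n}$, the coefficient of $a\eta(b)$ in $r\eta(s)-\eta(r)s$ is the coefficient of $X_rX_s$ in $[X_a,X_b]$. Hence, on words over $M_n$, the map $\mu\circ D$ is given by
\[
[X_{c_1},[\dots,[X_{c_{k-1}},[X_a,X_b]]\dots]].
\]
By the Jacobi identity, these monomials span all multihomogeneous Lie polynomials of degree $k+1$ over $\fB_{\le n}$ that involve a letter of $\fB_n$. All such polynomials therefore annihilate $w$. By Theorem~\ref{shuffle}(ii), the multihomogeneous parts of $w$ involving a letter of $\fB_n$ vanish in $L_{k+1}$. So $w\in L_{k+1}(n-1)$, and the claim is proved.

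For $g\in\Hom(L_k,\A)$, write the right side of \eqref{delta} as $g(Dw)+R_g(w)$. It vanishes on $I^2$, and so does $g\circ D$; hence $R_g$ is a linear map on $L_{k+1}$. Its restriction to $L_{k+1}(n)$ depends only on the restriction of $g$ to $L_k(n)$.

Let $\omega\in\Hom(L_{k+1},\A)$ be given. We solve $g\circ D+R_g=\omega$ recursively, starting with $g=0$ on $L_k(0)$. Suppose that $g$ is defined on $L_k(n)$ and that the equation holds on $L_{k+1}(n-1)$. Prescribe $g(Dw)=\omega(w)-R_g(w)$ for $w\in L_{k+1}(n)$. Since \eqref{inj} is injective, this is a consistent linear extension of $g$ to $L_k(n)+DL_{k+1}(n)$. Extend it further to $L_k(n+1)$, and continue. We conclude that $g\mapsto[g,h]$ maps $F^k/F^{k+1}$ onto $F^{k+1}/F^{k+2}$, and that a preimage can be chosen with $g[1]=0$.

Finally, let $f\in F^{k+1}$. Suppose that $g\in F^k$ satisfies $g[1]=0$ and $[g,h]\equiv f$ modulo $F^{j+1}$, where $j\ge k$. For $j=k$, the identity element will do. If $g'\in F^j$, then \eqref{FF} gives
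\[
[g'\star g,h]=g'\star[g,h]\star g'^{-1}\star[g',h]\equiv[g,h]\star[g',h]\pmod{F^{j+2}}.
\]
By the previous paragraph, we can choose $g'$ with $g'[1]=0$ so that this is congruent to $f$ modulo $F^{j+2}$. Replacing $g$ by $g'\star g$ does not change its values on words of length less than $j$. The process therefore stabilises on each word. Its limit is a character $g\in F^k$ with $g[1]=0$ and $[g,h]=f$. This proves one inclusion, and the other is Lemma~\ref{bracket}.
\end{proof}

\begin{cor}\label{series}
Let $E$ be the Ellis group of a pro-nilsystem. There is an element $p\in E$ such that, for every $k\geq 1$, the $(k+1)$th term of the abstract lower central series of $E$ equals
\[
\{\,[\dots[[q,p],p],\dots,p]\mid q\in E\,\},
\]
with $k$ copies of $p$. This term is closed. In particular, if $E$ satisfies the $k$th Engel identity, then it is nilpotent of class at most $k$.
\end{cor}

\begin{proof}
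By Lemma~\ref{bracket} and Theorem~\ref{comm}, the groups $\cN^k$ are the terms of the lower central series of $\cN$, and they have the stated form. They are compact. The group $E$ is the image of $\cN$ under a continuous homomorphism.
\end{proof}

\section{Factors of $(\cN,T)$}

To complete the description of an individual Ellis group, we must decide when $p_g=p_h$.

\begin{notns}
For a nilsystem given by $(G,\Gamma,A)$, let $\cO=\{x^{-1}Ax\mid x\in G(\R)\}$. Let $\cE$ be the subalgebra of $\cS$ generated by $[1]$ and by the entries of the matrices $W(B)$, $B\in\cO$. Let $Z_\Gamma$ be the closure in $G(\A_f)$ of the set of elements of $\Gamma$ that are central in $G$.

Consider the algebra homomorphisms $h\colon\cE\to\A$ with $h[1]\in\Q+\Zh$. Identify $h$ and $h'$ if $h[1]-h'[1]\in\Q$ and $h(B)G(\Q)=h'(B)G(\Q)$ for all $B\in\cO$. Call the resulting set $\cN_\cE$.
\end{notns}

\begin{lem}\label{hopf}
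Let $\cE$ be generated by the entries of $W(B)$, where $B$ runs over some family of strictly upper triangular real matrices.
\begin{itemize}
\item[(i)] Every algebra homomorphism $\cE\to\kk$ extends to a character of $\cS$.
\item[(ii)] Suppose that $\lambda(B')=0$ for every infinitesimal $\lambda\colon\cS\to\R$ such that $\lambda(B)=0$ for all $B$ in the family. Then the entries of $W(B')$ lie in $\cE$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B=\sum_b bB_b$ be a block diagonal sum of finitely many matrices. Let $\mathfrak h$ be the Lie algebra generated by the $B_b$, and let $H$ be its group. By Theorem~\ref{shuffle}(ii), the matrices $\lambda(B)$ with $\lambda\colon\cS\to\kk$ infinitesimal make up $\mathfrak h_\kk$. So the matrices $h(B)$ with $h\in F(\kk)$ make up $H(\kk)$. The rational characters separate the elements of $\cS$ by Theorem~\ref{shuffle}(i). Hence a rational polynomial vanishes at $W(B)$ if and only if it vanishes on $H(\Q)$. In other words, the entries of $W(B)$ generate the coordinate ring of $H$.

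A homomorphism $\varphi\colon\cE\to\kk$ therefore satisfies $\varphi(B)\in H(\kk)$ for each finite block sum $B$ from the family. Consequently, any finitely many of the conditions $\lambda(B)=\log\varphi(B)$ can be met by an infinitesimal $\lambda$. These conditions prescribe the values of a $\Q$-linear map on a family of vectors in $I/I^2$, so they can all be met at once. Then $\exp\lambda$ extends $\varphi$.

The hypothesis of (ii) says that, modulo $I^2$, the off-diagonal entries of $W(B')$ are linear combinations of those of $W(B)$ for some finite block sum $B$ from the family. The Lie algebra attached to $B\oplus B'$ then projects isomorphically onto the one attached to $B$. The same holds for the corresponding unipotent groups, so their coordinate rings coincide.
\end{proof}

By (i), restriction maps $\cN$ onto $\cN_\cE$. The latter is thus a compact subset of $\A/\Q\times(G(\A)/G(\Q))^{\cO}$. The maps $B\mapsto B^h$ permute $\cO$. By \eqref{star} and \eqref{equiv}, the fibres of the restriction are the left cosets, and also the right cosets, of the subgroup $\{h\in\cN\mid h(\cE)\subseteq\Q\}$. So $\cN_\cE$ is a compact right topological group with the law \eqref{star}, and $h\mapsto p_h$ factors through it.

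\begin{thm}\label{kernel}
Let $h\in\cN$. Then $p_h=\id$ if and only if there is $c\in Z_\Gamma$ such that
\[
h(B)\in c\,G(\Q)\quad\text{for all }B\in\cO.
\]
Consequently, $E(X,T)\cong\cN_\cE/C$, where $C$ is a central subgroup isomorphic to a closed subgroup of the profinite group $\Zh\times Z_\Gamma$. The Ellis group depends on $\Gamma$ only through the intersection of $\Gamma$ with the centre of $G$.
\end{thm}

\begin{proof}
Let $K$ be the closure of $\Gamma$ in $G(\A_f)$. It commutes with $G(\R)$. Hence $p_h=\id$ if and only if $h(B)\in KG(\Q)$ for all $B\in\cO$, and the stated condition is sufficient.

Suppose that $p_h=\id$. For $B\in\cO$, we have $h_\infty(B)\in G(\Q)$ and
\[
c(B):=h_f(B)\,h_\infty(B)^{-1}\in K.
\]
Fix $u\in\fg_\R$, and put $B(q)=\exp(-qu)A\exp(qu)$ for $q\in\Q$. The entries of $B(q)$ are real polynomials in $q$. Since $h$ is $\Q$-linear, the entries of $h(B(q))$ are polynomials in $q$ with coefficients in $\A$. Those of $h_\infty(B(q))$ take rational values, so their coefficients are rational. Thus the entries of $c(B(q))$ are polynomials over $\A_f$. They are bounded on $\Q$, because $K$ is compact. Since $\Q$ is unbounded in every $p$-adic field, they are constant. Taking $q=0$ and $q=1$, we find that $c(B)=c(A)=:c$ for all $B\in\cO$.

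For $x\in G(\Q)$, the identity \eqref{equiv} gives $c=c(x^{-1}Ax)=x^{-1}cx$. So $c$ is a central element of $G(\A_f)$ lying in $K$. By Theorem~\ref{classical}(i), applied to the centre of $G$, this means that $c\in Z_\Gamma$.

Let $C$ be the image in $\cN_\cE$ of the set of these $h$. The class of $h$ is determined by $c$ and by $h[1]\in(\Q+\Zh)/\Q\cong\Zh$. By \eqref{star}, this gives a continuous injective homomorphism $C\to\Zh\times Z_\Gamma$. For any $g\in\cN$, both $(g\star h)(B)$ and $(h\star g)(B)$ lie in $c\,g(B)G(\Q)$, so $C$ is central.
\end{proof}

The algebra $\cE$ can in turn be recovered from the Ellis group.

\begin{thm}\label{invariant}
Let $(X,T)$ and $(X',T')$ be nilsystems with algebras $\cE$ and $\cE'$. If $E(X',T')$ is a quotient of $E(X,T)$, then $\cE'\subseteq\cE$. Conversely, if $\cE'\subseteq\cE$, then $E(X',T')$ is a quotient of the profinite central extension $\cN_\cE$ of $E(X,T)$.
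\end{thm}

\begin{proof}
Suppose that $E(X',T')$ is a quotient of $E(X,T)$. Let $\lambda\colon\cS\to\R$ be infinitesimal, with $\lambda[1]=0$ and $\lambda(B)=0$ for all $B\in\cO$. For each $t\in\R$, the character $\exp(t\lambda)$ represents an element of $\cN$ that acts trivially on $X$, hence on $X'$. By Theorem~\ref{kernel}, the matrix $\exp(t\lambda(B'))$ is rational for all $t\in\R$ and $B'\in\cO'$. So $\lambda(B')=0$. Now Lemma~\ref{hopf}(ii) gives $\cE'\subseteq\cE$; note that $[1]$ is itself an entry of some $W(B)$.

Conversely, if $\cE'\subseteq\cE$, then a character that is rational on $\cE$ acts trivially on $X'$.
\end{proof}

For the unitriangular groups, the answer takes a closed form. Let $m\ge2$, let $X_m=U_m(\R)/U_m(\Z)$, and suppose that the numbers $\alpha_i=A_{i-1,i}$, $1\le i\le m$, are non-zero. A word $[r_1|\cdots|r_k]$ is said to \emph{fit} a chain $0\le i_0<\dots<i_k\le m$ if $r_l=\alpha_{i_l}$ whenever $i_l=i_{l-1}+1$. The other letters may be arbitrary real numbers.

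\begin{thm}\label{unitri}
The algebra $\cE$ of this system is generated by the words that fit some chain. For $h\in\cN$, we have $p_h=\id$ if and only if $h[\alpha_1|\cdots|\alpha_m]\in\Q+\Zh$ and $h(w)\in\Q$ for every word $w$ that fits a chain other than $0<1<\dots<m$.
\end{thm}

\begin{proof}
The class $\cO$ consists of all strictly upper triangular $B$ with superdiagonal $\alpha_1,\dots,\alpha_m$. Indeed, let $e_m$ be the last standard basis vector, and let $P_B$ have columns $B^me_m,\dots,Be_m,e_m$. This matrix is triangular and invertible, and its diagonal depends only on the $\alpha_i$. Also, $P_B^{-1}BP_B$ does not depend on $B$. So $x=P_AP_B^{-1}$ lies in $U_m(\R)$ and satisfies $x^{-1}Ax=B$.

Call a pair $(i,j)$ \emph{long} if $j\ge i+2$. For $B\in\cO$ and a set $\Sigma$ of long pairs, let $B_\Sigma\in\cO$ be obtained from $B$ by putting $0$ at the long pairs outside $\Sigma$. A chain from $i$ to $j$ is determined by its set $\Sigma$ of long steps. By inclusion and exclusion, the word that it contributes to $W(B)_{ij}$ is
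\begin{equation}\label{ie}
\sum_{\Sigma'\subseteq\Sigma}(-1)^{|\Sigma\setminus\Sigma'|}\,W(B_{\Sigma'})_{ij}.
\end{equation}
Every single letter, including $1$, fits the chain $0<2$. This proves the first claim.

Here $Z_\Gamma$ consists of the matrices that differ from the identity only by an entry $z\in\Zh$ at $(0,m)$. By Theorem~\ref{kernel}, $p_h=\id$ if and only if there is $z\in\Zh$ with the following property: for all $B\in\cO$, the entry $h(B)_{0m}$ lies in $z+\Q$ and the other entries of $h(B)$ are rational. The constant $z$ cancels in \eqref{ie} whenever $\Sigma\ne\emptyset$. The second claim follows.
\end{proof}

Every word of length $k$ fits the chain $0<2<\dots<2k$. This has two consequences.

\begin{cor}\label{infinite}
Let $A$ be an infinite strictly upper triangular real matrix with no zero on its superdiagonal. Let $X_\infty$ be the inverse limit of the systems $X_m$ defined by the upper left corners of $A$. Then the Ellis group of the metrisable system $X_\infty$ is topologically isomorphic to $\cN$.
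\end{cor}

\begin{proof}
By Theorem~\ref{unitri}, a character acting trivially on every $X_m$ is rational on all words. So the continuous surjection $\cN\to E(X_\infty,T)$ is injective.
\end{proof}

We say that a system $(X,T)$ \emph{generates} a sequence if the sequence lies in the closed algebra generated by all sequences $f(T^nx)$ with $x\in X$ and $f$ continuous.

\begin{cor}\label{twok}
The $2k$-step nilsystem $X_{2k}$ generates every $k$-step nilsequence. No nilsystem of step less than $2k$ has this property.
\end{cor}

\begin{proof}
By the Stone--Weierstrass theorem, the sequences generated by $X$ are those that extend continuously to $E(X,T)$. By Theorem~\ref{spectrum}, they include all $k$-step nilsequences exactly when $p_h=\id$ implies $h\in\cN^{k+1}$. For $X_{2k}$, this implication is given by Theorem~\ref{unitri}.

Suppose that $\fg$ has class less than $2k$. Pick distinct $b_1,\dots,b_k\in\fB\setminus\{1\}$ with $A_{b_i}=0$ for all $i$. If $B\in\cO$, then $B-A\in[\fg,\fg]_\R$, so $B_{b_i}\in[\fg,\fg]$. Let $\lambda\colon\cS\to\R$ be given by $[X_{b_1},[\dots,[X_{b_{k-1}},X_{b_k}]\dots]]$. Then $\lambda(B)$ lies in the $2k$th term of the lower central series of $\fg_\R$, which is zero. So $h=\exp\lambda\in F(\R)$ acts trivially on $X$. But $h[b_1|\cdots|b_k]$ is the adele $(1,0)$, which is not rational.
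\end{proof}

\begin{rems}
For $m=2$, the algebra $\cE$ is generated by all single letters and by $[\alpha_1|\alpha_2]$. If $\alpha_1$ and $\alpha_2$ are linearly independent over $\Q$, the Ellis group is an extension of the Bohr compactification of $\Z$ by the circle, in agreement with \cite{namioka} and \cite{glasner93}.

In \cite{rautio}, the affine systems on $\T^m$ were found to have Ellis groups that forget the parameter of the system in all but the last coordinate. For nilsystems in general, Corollary~\ref{twok} shows that the universal part of the Ellis group reaches at most half of the step.

Theorems~\ref{kernel} and~\ref{unitri} provide many nilsystems with the same Ellis group, since the non-central part of the lattice, and the entries of $A$ above the superdiagonal, play no role. The question of when an enveloping semigroup determines its system is studied in \cite{ky}.
\end{rems}

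\section{Other acting groups}

Let $A_1,\dots,A_r\in\fg_\R$, and let the group generated by the elements $\exp A_i$ act on $X=G(\R)/\Gamma$. We do not assume that these elements commute. Regard $A=(A_1,\dots,A_r)$ as one matrix with entries in $\R^r$.

Repeat the constructions of Section~2 with letters from $\R^r$, using the basis $\{be_i\}$, where $b\in\fB$ and $1\le i\le r$. We keep the notation $F$, and we define $B^h$ and $\star$ by conjugating each component of $B$. Parts (i) and (ii) of Lemma~\ref{orbit} remain valid with the same proofs, as do the group law \eqref{star} and the normality of $F(\Q)$.

Let $\eps_i\in F(\R)$ be the character with $\eps_i(B)=\exp B_i$. Let $F^0$ be the analogue of $F$ for letters from $\Q^r$, and let $\rho\colon F\to F^0$ be the restriction. The elements $\exp X_{e_i}$ generate a subgroup $\Lambda$ of $F^0(\Q)$. Let $\overline\Lambda$ be its closure in $F^0(\A_f)$, a compact group, and put
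\[
\cN(r)=\{\,hF(\Q)\mid\rho(h)\in\overline\Lambda\,F^0(\Q)\,\}.
\]

In place of Green's theorem, we use a criterion of Leibman \cite[Section 2]{leibman05}. Suppose that a nilpotent Lie group $H$ with a lattice $\Delta$ is generated by its identity component and finitely many elements. Then these elements act minimally on $H/\Delta$ if they act minimally on $H/[H,H]\Delta$.

\begin{thm}
The enveloping semigroup of the action consists of the maps
\[
p_h(x\Gamma)=\langle\,x\,h(x^{-1}Ax)\,\rangle,\qquad h\in\cN(r),
\]
and $p_g\circ p_h=p_{g\star h}$.
\end{thm}

\begin{proof}
The set $\cN(r)$ is compact and contains the orbit of the identity coset under the group generated by the $\eps_i$. Once this orbit is shown to be dense, the proof of Theorem~\ref{main} applies without change.

It suffices to prove density in the nilmanifolds $P/\Delta$, where $P=F_{J,d}(\R)$ and $\Delta$ corresponds to a small compact open subgroup $K$. Let $\Lambda_d$ be the image of $\Lambda$ in the truncation of $F^0$ at length $d$. It is a lattice, and it is a free nilpotent group. We may assume that $\rho(K)\subseteq\overline{\Lambda_d}$. By Theorem~\ref{classical}(i), the image of $\cN(r)$ then lies in $H/\Delta$, where $H=\{y\in P\mid\rho(y)\in\Lambda_d\}$.

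The group $H$ is generated by the $\eps_i$ and by its identity component $H_0=\ker\rho$. The logarithms of the $\eps_i$ and the Lie algebra of $H_0$ generate the Lie algebra of $P$. Hence $[H,H_0]=[P,H_0]$. Since $\rho$ splits, this group equals $H_0\cap[P,P]$. Since $\Lambda_d$ is free nilpotent, we have $\Lambda_d\cap\rho([P,P])=[\Lambda_d,\Lambda_d]$. It follows that $[H,H]=H\cap[P,P]$, and
\[
H/[H,H]=(\Z\times\R^{J\setminus\{1\}})^r.
\]
Here $\eps_i$ becomes the vector $(b)_{b\in J}$ in the $i$th factor, and $\Delta$ becomes a lattice of rational points.

A character of $H/[H,H]\Delta$ is therefore given by rational coefficients $\xi_{b,i}$. If it is trivial on each $\eps_i$, then $\sum_{b\in J}\xi_{b,i}b\in\Z$ for each $i$. This forces $\xi_{b,i}=0$ for $b\neq1$ and $\xi_{1,i}\in\Z$, so the character is trivial. By Leibman's criterion, the orbit is dense in $H/\Delta$.
\end{proof}

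\begin{thebibliography}{99}

\bibitem{agh} L. Auslander, L. Green and F. Hahn, \emph{Flows on homogeneous spaces}, Ann. of Math. Studies 53, Princeton University Press, 1963.

\bibitem{bhk} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. \textbf{160} (2005).

\bibitem{bl} V. Bergelson and A. Leibman, \emph{Distribution of values of bounded generalized polynomials}, Acta Math. \textbf{198} (2007).

\bibitem{bjm} J. F. Berglund, H. D. Junghenn and P. Milnes, \emph{Analysis on semigroups}, Wiley, 1989.

\bibitem{chen} K.-T. Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. \textbf{65} (1957).

\bibitem{donoso} S. Donoso, \emph{Enveloping semigroups of systems of order $d$}, Discrete Contin. Dyn. Syst. \textbf{34} (2014).

\bibitem{furstenberg} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963).

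\bibitem{glasner93} E. Glasner, \emph{Minimal nil-transformations of class two}, Israel J. Math. \textbf{81} (1993).

\bibitem{glasner07} E. Glasner, \emph{Enveloping semigroups in topological dynamics}, Topology Appl. \textbf{154} (2007).

\bibitem{goncharov} A. B. Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005).

\bibitem{hk08} B. Host and B. Kra, \emph{Analysis of two step nilsequences}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem{hk18} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, Amer. Math. Soc., 2018.

\bibitem{hsy} W. Huang, S. Shao and X. Ye, \emph{Nil Bohr-sets and almost automorphy of higher order}, Mem. Amer. Math. Soc. \textbf{241} (2016).

\bibitem{ihara} Y. Ihara, \emph{Braids, Galois groups, and some arithmetic functions}, Proc. Internat. Congress of Mathematicians, Kyoto, 1990.

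\bibitem{jabnam} A. Jabbari and I. Namioka, \emph{Ellis group and the topological center of the flow generated by the map $n\mapsto\lambda^{n^k}$}, Milan J. Math. \textbf{78} (2010).

\bibitem{ky} J. Kellendonk and R. Yassawi, \emph{When is the Ellis semigroup a complete conjugacy invariant?}, arXiv:2605.29125.

\bibitem{leibman05} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005).

\bibitem{leibman12} A. Leibman, \emph{A canonical form and the distribution of values of generalized polynomials}, Israel J. Math. \textbf{188} (2012).

\bibitem{milnes} P. Milnes, \emph{Ellis groups and group extensions}, Houston J. Math. \textbf{12} (1986).

\bibitem{namioka} I. Namioka, \emph{Ellis groups and compact right topological groups}, Contemp. Math. \textbf{26} (1984).

\bibitem{pikula} R. Piku{\l}a, \emph{Enveloping semigroups of unipotent affine transformations of the torus}, Ergodic Theory Dynam. Systems \textbf{30} (2010).

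\bibitem{pr} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{qz} J. Qiu and J. Zhao, \emph{Top-nilpotent enveloping semigroups and pro-nilsystems}, arXiv:1911.05435.

\bibitem{rautio} J. Rautio, \emph{Enveloping semigroups and quasi-discrete spectrum}, arXiv:1412.1645.

\bibitem{reutenauer} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{segal} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
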